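\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\BB{{\mathbb B}}
\def\O{\Omega}
\def\D{\Delta}
\def\a{\alpha}
\def\p{\partial}
\def\ov{\overline}
\def\sm{\setminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf A short proof of the Huang--Li theorem on Bergman metrics of negative constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper gives a short proof of the theorem of Huang and Li that the Stein manifolds whose Bergman metrics have negative constant holomorphic sectional curvature are balls with closed pluripolar sets deleted. The map to the ball is obtained from one Taylor expansion of the Bergman kernel. The omitted set is shown to be pluripolar by a dimension count and the maximum principle. Beyond classical facts, the proof uses only the Ohsawa--Takegoshi extension theorem.
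\end{abstract}

\section{Introduction}

In this paper, we revisit the characterization of the unit ball $\BB^n\subset\CC^n$ by the curvature of its Bergman metric. The subject begins with Lu \cite{Lu}, who showed that the ball is, up to biholomorphism, the only bounded domain whose Bergman metric is complete and of constant holomorphic sectional curvature. Deleting a closed pluripolar set does not change the Bergman metric, and it was long expected that this is the only way in which incomplete pseudoconvex examples of negative curvature arise. Dong and Wong \cite{DW} confirmed this under additional boundary hypotheses. The general result, which we reprove in \S 5, is due to Huang and Li \cite{HL1, HL2}.

\begin{theorem}\label{main}
Let $\O$ be an $n$-dimensional Stein manifold, $n\ge 1$, such that $A^2(\O)$ is base point free and separates holomorphic directions. The following are equivalent:

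\noindent (i) The holomorphic sectional curvature of the Bergman metric of $\O$ is a negative constant.

\noindent (ii) $\O$ is biholomorphic to $\BB^n\sm E$ for a relatively closed, possibly empty, pluripolar set $E\subset\BB^n$.
\end{theorem}

It is not assumed that $A^2(\O)$ separates points. The two conditions on $A^2(\O)$ always hold for bounded domains, so we obtain:

\begin{corollary}
Statements (i) and (ii) are equivalent for every bounded pseudoconvex domain $\O\subset\CC^n$.
\end{corollary}

The proof of Huang and Li has three parts. A local isometry into $\BB^n$ is first made global by Calabi's rigidity and extension theorems \cite{Ca} for maps into infinite dimensional projective space. Its injectivity rests on a separate $\ov\p$-argument \cite{HL2}. The pluripolarity of the omitted set is deduced from Josefson's theorem \cite{Jo} and a theorem of Pflug and Zwonek \cite{PZ}. The latter depends on the Ohsawa--Takegoshi theorem \cite{OT} and on Sadullaev's work on rational approximation \cite{Sa}. Ebenfelt, Treuer and Xiao \cite{ETX1} treated non-pseudoconvex domains through the moment problem, with a necessarily weaker conclusion on $E$. More recently, Theorem \ref{main} was extended to other model domains by these authors \cite{ETX2}, using a new Calabi-type extension theorem, and by Yuan \cite{Yu}, using Irgens' theorem on $L^2$-envelopes of holomorphy \cite{Ir}. Both extensions rely on \cite{HL2}.

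Of all these tools we keep only the Ohsawa--Takegoshi theorem. We write the map to the ball as a quotient of global $L^2$ forms, so that nothing has to be continued along curves. Extension from a fiber shows that the map is injective, and extension from a complex line shows that the omitted set has polar slices. The proof is then finished by the following statement, for which we give an elementary argument.

\begin{theorem}\label{slices}
Let $D\subset\BB^n$ be a pseudoconvex domain and $E=\BB^n\sm D$. If $E\cap L$ is polar in $L$ for every complex line $L$ that meets $D$, then $E$ is pluripolar.
\end{theorem}

Theorem \ref{slices} is a local variant of the main theorem of Sadullaev \cite{Sa}; only its proof appears to be new. Producing small polynomials by a counting argument is an idea from Josefson \cite{Jo}, and interpolation at roots of unity was used to prove pluripolarity by Coman, Levenberg and Poletsky \cite{CLP}. Our map to the ball is essentially Bergman's representative map, as in \cite{Lu, DW}. The comparison of Taylor coefficients that produces it is the idea underlying \cite{Ca}, and the resulting monomial bases have counterparts in \cite[\S 5]{HL1} and \cite{ETX1}. In \S 5, the use of the constant function $1$ comes from \cite{HL1}, and the passage to lines comes from \cite{PZ}.

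In Section 2, we fix notation and state the results that we quote. In Section 3, we construct the map to the ball. Section 4 contains the proof of Theorem \ref{slices}, and Section 5 that of Theorem \ref{main}.

\section{Notations and definitions}

Let $\O$ be a connected complex manifold of dimension $n$. Its Bergman space $A^2(\O)$ is the Hilbert space of square integrable holomorphic $n$-forms. In a chart we write such a form $G$ as $G(z)\,dz_1\wedge\cdots\wedge dz_n$. For $w$ in the chart, let $k_w\in A^2(\O)$ be the form with $G(w)=(G,k_w)$ for all $G$. The Bergman kernel is $K(z,w)=k_w(z)$, and $K(z,z)=\sum|G_j(z)|^2$ for every orthonormal basis $\{G_j\}$. The space $A^2(\O)$ is base point free and separates holomorphic directions exactly when $K(z,z)>0$ and $\omega_\O=i\p\ov\p\log K(z,z)$ is positive definite everywhere \cite{Ko}. Then $\omega_\O$ is the Bergman metric, and it is invariant under biholomorphisms.

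A set is {\it pluripolar} if it lies locally in the $-\infty$ set of a plurisubharmonic function $u\not\equiv-\infty$. In one variable we say {\it polar}. We write $\D$ for the unit disc. The following standard results will be used.

\medskip
\noindent{\bf (A)} (Bochner \cite{Bo}.) A K\"ahler metric of negative constant holomorphic sectional curvature equals $-\mu\, i\p\ov\p\log(1-|z|^2)$, for some $\mu>0$, in a suitable chart centered at any given point.

\medskip
\noindent{\bf (B)} (Ohsawa--Takegoshi \cite{OT}.) Let $s$ be a bounded holomorphic function on a Stein manifold $X$, with $ds\neq0$ on $Y=\{s=0\}$. For each $L^2$ holomorphic form $g$ of top degree on $Y$, there is an $L^2$ holomorphic form $G$ of top degree on $X$ with $G=g\wedge ds$ along $Y$ and $\|G\|\le C\|g\|$. The constant depends only on $\sup|s|$ and $\dim X$, so $X$ need not be connected.

\medskip
\noindent{\bf (C)} (Polar sets in the plane; see \cite{Ra, Car}.) Polar sets have zero length and are stable under countable unions. Relatively closed polar sets are removable for $L^2$ holomorphic functions. A non-polar compact set carries a probability measure of finite logarithmic energy. If $T\subset\ov\D$ is compact and polar and $\varepsilon>0$, there is a nonconstant monic polynomial $q$, with all zeros in $\ov\D$, such that $|q|<\varepsilon^{\deg q}$ on $T$. (Take a Fekete polynomial of high degree \cite[\S 5.5]{Ra}.)

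\section{Bergman spaces of manifolds with negative constant holomorphic sectional curvature}

In this section, $\O$ is not required to be Stein.

\begin{lemma}\label{map}
Suppose that the Bergman metric of $\O$ is defined and has negative constant holomorphic sectional curvature. Then there are a locally biholomorphic map $f:\O\to\BB^n$ and a nowhere vanishing holomorphic $n$-form $s_0$ such that every element of $A^2(\O)$ equals $(h\circ f)\,s_0$ for some holomorphic function $h$ on $\BB^n$.
\end{lemma}

\begin{proof}
Take a chart $(U,z)$ as in (A) whose image is a small ball about $0$. The function $\log K(z,z)+\mu\log(1-|z|^2)$ is pluriharmonic, so it equals $\log|\phi|^2$ with $\phi$ holomorphic and zero free on $U$. Polarization gives, for $z,w\in U$,
\begin{equation}\label{kernel}
K(z,w)=\frac{\phi(z)\ov{\phi(w)}}{(1-\langle z,w\rangle)^{\mu}}
=\phi(z)\ov{\phi(w)}\sum_\a c_\a z^\a\ov w^\a,
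\end{equation}
where $c_\a=\mu(\mu+1)\cdots(\mu+|\a|-1)/\a!>0$.

For $G\in A^2(\O)$, let $a_\a(G)$ be the coefficient of $z^\a$ in the Taylor series of $G(z)/\phi(z)$. This is a bounded linear functional, so $a_\a(G)=c_\a(G,s_\a)$ for some $s_\a\in A^2(\O)$. Taking $G=k_w$ and using (\ref{kernel}), we find
$$s_\a(w)=w^\a\phi(w),\qquad w\in U.$$
Taking $G=s_\beta$ now gives $c_\a(s_\beta,s_\a)=\delta_{\a\beta}$. A form orthogonal to all $s_\a$ vanishes on $U$, hence on $\O$. Thus $\{\sqrt{c_\a}\,s_\a\}$ is an orthonormal basis of $A^2(\O)$.

Let $e_1,\dots,e_n$ be the multi-indices of length one. On the connected set $\{s_0\neq0\}$ define
$$f=(s_{e_1}/s_0,\dots,s_{e_n}/s_0).$$
On $U$ we have $f=z$ and $s_\a=f^\a s_0$. The last identity persists on $\{s_0\ne0\}$, and so there, in any chart,
$$K(x,x)=\sum_\a c_\a|s_\a(x)|^2=|s_0(x)|^2\sum_{j=0}^\infty\frac{\mu(\mu+1)\cdots(\mu+j-1)}{j!}\,|f(x)|^{2j}.$$
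Convergence of the series forces $|f|\le1$. By Riemann's extension theorem $f$ is holomorphic on $\O$. Since $f$ vanishes at the center of $U$, the maximum principle gives $|f|<1$. Hence
$$K(x,x)=|s_0(x)|^2(1-|f(x)|^2)^{-\mu}\quad\hbox{on all of }\O.$$
As $K(x,x)>0$, the form $s_0$ has no zeros. It follows that $\omega_\O$ is the pull-back by $f$ of $-\mu\,i\p\ov\p\log(1-|z|^2)$. As $\omega_\O$ is positive definite, $f$ is locally biholomorphic.

Finally, if $G=\sum b_\a\sqrt{c_\a}\,s_\a$ with $\sum|b_\a|^2<\infty$, then $h=\sum b_\a\sqrt{c_\a}\,z^\a$ converges locally uniformly on $\BB^n$ by the Cauchy--Schwarz inequality, and $G=(h\circ f)s_0$.
\end{proof}

\section{Pseudoconcave sets with polar slices}

A set that meets every complex line in a polar set need not be pluripolar (see \cite{Le}), so pseudoconvexity matters in Theorem \ref{slices}. It enters only through the following well-known maximum principle (cf.\ \cite{Sl}).

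\begin{lemma}\label{max}
Let $D\subset\BB^n$ be a pseudoconvex domain and $E=\BB^n\sm D$. Let $W$ be an open subset of a two-dimensional complex affine plane, with $\ov W\subset\BB^n$, and let $h$ be holomorphic near $\ov W$ in that plane. If $|h|\le M$ on $E\cap\p W$, then $|h|\le M$ on $E\cap W$.
\end{lemma}

\begin{proof}
Suppose not. After adding a generic small linear function to $h$ and increasing $M$ slightly, we may assume that $h$ is nonconstant on each component of $W$. The maximum $c>M$ of $|h|$ on $E\cap\ov W$ is attained at some $p\in E\cap W$, and $\Gamma=\p W\cap\{|h|\ge c\}$ is a compact subset of $D$.

Let $\psi$ be a smooth strictly plurisubharmonic exhaustion of $D$. If $x\in W$ and $|h(x)|>c$, then $\ov W\cap\{h=h(x)\}$ is a compact subset of $D$. Its part in $W$ is a complex curve, on which $\psi$ has no local maximum. Hence $\psi(x)\le\max_\Gamma\psi$. Since $h$ is an open map, such points $x$ accumulate at $p\notin D$. This is impossible because $\psi$ is an exhaustion.
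\end{proof}

To prove Theorem \ref{slices}, we find by linear algebra a polynomial that is very small on finitely many parallel slices of $E$. Lemma \ref{max} then shows that it is small on the other slices too.

\begin{proof}[Proof of Theorem \ref{slices}]
The case $n=1$ is trivial, so let $N=n-1\ge1$. Fix $p\in E$ and a complex line $L$ through $p$ that meets $D$. Since $E\cap L$ has zero length, almost every small circle about $p$ in $L$ misses $E$. We can therefore choose affine coordinates $(z,w)\in\CC^N\times\CC$, centered at $p$ and with $L=\{z=0\}$, such that the closed polydisc $\ov\D{}^n$ lies in the ball and the compact set $X=E\cap\ov\D{}^n$ misses $\{|w|=1\}$. For $z\in\ov\D{}^N$ the line $\{z\}\times\CC$ then meets $D$, so the slice $E_z=\{w:(z,w)\in X\}$ is polar.

\medskip
\noindent{\it Step 1: The polynomial.} Fix an integer $A\ge1$ and put $\varepsilon=2^{-A^n}$. By (C), for each $z\in\ov\D{}^N$ there is a monic $q$, with zeros in $\ov\D$, such that $|q|<\varepsilon^{\deg q}$ on $E_z$. As $X$ is compact, the same $q$ serves for all points in a neighborhood of $z$. Choose a finite cover of $\ov\D{}^N$ by such neighborhoods, and $r>0$ such that every closed polydisc of radius $r$, intersected with $\ov\D{}^N$, lies in one of them. Raising these finitely many polynomials to powers, we may assume that they have a common degree $d$ with $2^{-d}\le\min\{r,(2n)^{-3}\}$. Put
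$$k=A^Nd,\qquad m=Ak=A^nd.$$
Then $\varepsilon^d=2^{-m}\le\min\{r,(2n)^{-3}\}$. So for each $a\in\ov\D{}^N$ one of our polynomials, call it $q_a$, satisfies
\begin{equation}\label{qa}
|q_a|\le2^{-m}\ \hbox{ on }E_z\quad\hbox{whenever } z\in\ov\D{}^N,\ \max_l|z_l-a_l|\le2^{-m}.
\end{equation}

Let $Z$ be the set of the $m^N$ points $a\in\CC^N$ with $a_1^m=\cdots=a_N^m=2^{-m}$. The polynomials $P(z,w)$ of degree at most $k$ in each variable form a space of dimension $(k+1)^n$. Requiring that $q_a$ divide $P(a,\cdot)$ for every $a\in Z$ imposes only $dm^N=k^n$ linear conditions. Hence there is a nonzero solution $P$. We normalize it so that its maximum modulus on $(2\ov\D)^n$ is $1$. Since $|q_a|\ge1$ on $\{|w|=2\}$, the maximum principle for $P(a,\cdot)/q_a$ gives
\begin{equation}\label{div}
|P(a,w)|\le|q_a(w)|,\qquad a\in Z,\ |w|\le2.
\end{equation}

\medskip
\noindent{\it Step 2: The estimate.} Consider the compact set
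$$S=\{\zeta\in\CC:\ |\zeta^m-2^{-m}|\le4^{-m}\}\subset\D.$$
For $0\le l\le N$, let $X_l$ be the set of $(z,w)\in X$ with $|z_j|\le1/2$ for $j\le l$ and $z_j\in S$ for $j>l$. We claim that
\begin{equation}\label{claim}
|P|^{3^{l+1}}\le4^{-m}\quad\hbox{on }X_l.
\end{equation}

Each $\zeta\in S$ has the form $b(1+t)^{1/m}$ with $b^m=2^{-m}$ and $|t|\le2^{-m}$, so that $|\zeta-b|\le2^{-m}$. Thus for $(z,w)\in X_0$ there is $a\in Z$ with $\max_l|z_l-a_l|\le2^{-m}$. Cauchy's estimate gives $|\p P/\p z_l|\le1$ on $\ov\D{}^n$. By (\ref{qa}) and (\ref{div}),
$$|P(z,w)|\le|P(a,w)|+N2^{-m}\le n2^{-m}.$$
Since $n^3\le2^m$, this proves (\ref{claim}) for $l=0$.

Assume (\ref{claim}) for $l-1$. Then $F=P^{3^l}$ satisfies $|F|\le4^{-m}$ on $X_{l-1}$, and we must show that $|F(x)|^3\le4^{-m}$ for $x\in X_l$. This is clear if the $l$-th coordinate of $x$ is in $S$, for then $x\in X_{l-1}$. Otherwise, in the $(z_l,w)$-plane through $x$, apply Lemma \ref{max} to
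$$W=(\D\sm S)\times\D,\qquad h=\frac{F}{z_l^m-2^{-m}}.$$
At a point of $E\cap\p W$ we have either $z_l\in\p S$, and then $|h|\le1$ by the induction hypothesis, or $|z_l|=1$, and then $|h|\le2$. Hence at $x$, where $|z_l|\le1/2$,
$$|F|\le2\,|z_l^m-2^{-m}|\le4\cdot2^{-m}.$$
Since $64\le(2n)^3\le2^m$, cubing proves the claim.

\medskip
\noindent{\it Step 3: Summation.} Put $u_A=k^{-1}\log|P|$. By (\ref{claim}) with $l=N$,
$$u_A\le-3^{-n}A\quad\hbox{on }X_N,$$
and $X_N$ is a neighborhood of $p$ in $E$ that does not depend on $A$. The degree bound and the maximum principle, applied in each variable outside the disc of radius $2$, give $u_A(x)\le\sum_j\log^+(|x_j|/2)$ on $\CC^n$. Moreover, $u_A$ vanishes at some point of $(2\ov\D)^n$. The sub-mean value inequality on the ball of radius $3\sqrt n$ about that point shows that the $u_A$ are bounded in $L^1(\D^n)$. Therefore
$$u=\sum_{A=1}^\infty A^{-2}u_A$$
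is plurisubharmonic on $\CC^n$ and $u\not\equiv-\infty$. As $\sum1/A$ diverges, $u=-\infty$ on $X_N$. Thus $E$ is pluripolar.
\end{proof}

The functions $u$ are defined on all of $\CC^n$, so a suitably weighted sum of countably many of them is a plurisubharmonic function, not identically $-\infty$, that equals $-\infty$ on $E$. Hence $E$ is also globally pluripolar.

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof that (i) implies (ii)]
Let $f$ and $s_0$ be as in Lemma \ref{map}. Dividing by $df_1\wedge\cdots\wedge df_n$, we regard $n$-forms on $\O$ as functions. For a complex affine subspace $L\subset\CC^n$, the preimage $f^{-1}(L)$ is a closed submanifold of $\O$, hence Stein. We give it the pull-back of the Lebesgue measure of $L$, which is counting measure when $L$ is a point. Since $f$ is bounded, we may apply (B) repeatedly along a flag of affine subspaces from $L$ to $\CC^n$, each time with $s$ an affine function of $f$. This gives:
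\begin{equation}\label{ext}
\hbox{\it every $L^2$ holomorphic function on $f^{-1}(L)$ extends to an element of $A^2(\O)$.}
\end{equation}

First take $L$ to be a point. If $x\neq y$ and $f(x)=f(y)$, then (\ref{ext}) gives $G\in A^2(\O)$ with $G(x)=1$ and $G(y)=0$. This is impossible, since $G=(h\circ f)s_0$ and $s_0$ has no zeros. Hence $f$ is injective, and we identify $\O$ with the pseudoconvex domain $D=f(\O)\subset\BB^n$. Put $E=\BB^n\sm D$. Since $1\in A^2(D)$, we have $1=h_0s_0$ on $D$ with $h_0$ holomorphic on $\BB^n$. Thus $h_0$ has no zeros in $D$, and by Lemma \ref{map},
\begin{equation}\label{mero}
\hbox{\it $h_0G$ extends holomorphically to $\BB^n$ for every $G\in A^2(D)$.}
\end{equation}

Next take $L$ to be a line that meets $D$. Identify $L$ with $\CC$ and let $V$ be the disc $\BB^n\cap L$. Suppose that $E\cap L$ is not polar. The function $h_0$ has only countably many zeros in $V$. Every other point of $V$ lies in an open disc $V'\Subset V$ so small that $h_0\neq0$ on $\ov{V'}$ and $D\cap L\not\subset\ov{V'}$. By (C), some such $V'$ contains a compact set $T\subset E$ carrying a probability measure $\nu$ of finite energy. The Cauchy transform
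$$g(w)=\int\frac{d\nu(t)}{w-t}$$
is holomorphic off $T$. It is square integrable on $V\sm T$ by Fubini's theorem, because
$$\int_V\frac{dv(w)}{|w-t|\,|w-t'|}\le C\big(1+\big|\log|t-t'|\big|\big),$$
where $dv$ is area measure. By (\ref{ext}) and (\ref{mero}), there is a holomorphic function $h$ on $V$ with $h_0g=h$ on $D\cap L$. The connected open set $V\sm\ov{V'}$ meets $D$, so this identity holds on $V\sm\ov{V'}$, and by continuity on $\p V'$. Then
$$2\pi i=\int_{\p V'}g\,dw=\int_{\p V'}\frac{h}{h_0}\,dw=0,$$
a contradiction. So $E\cap L$ is polar, and $E$ is pluripolar by Theorem \ref{slices}.
\end{proof}

\begin{proof}[Proof that (ii) implies (i)]
This follows from the known removability of closed pluripolar sets (see \cite[Lemma 1]{Ir}), whose proof we recall. The set $E$ has measure zero, so any $G\in A^2(\BB^n\sm E)$ may be viewed as an element of $L^2(\BB^n)$. Take a small polydisc on which $E\subset\{u=-\infty\}$, with $u$ plurisubharmonic and integrable. On almost every disc parallel to the $z_j$-axis, $u\not\equiv-\infty$ and $G$ is square integrable, so $G$ extends holomorphically to that disc by (C). By Fubini's theorem, $\p G/\p\ov z_j=0$ in the sense of distributions for each $j$. Hence $G$ extends holomorphically to $\BB^n$. Thus $\BB^n\sm E$ has the same Bergman kernel as $\BB^n$. Its Bergman metric is $-(n+1)\,i\p\ov\p\log(1-|z|^2)$, which has negative constant holomorphic sectional curvature.
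\end{proof}

\begin{thebibliography}{ETX2}

\bibitem[Bo]{Bo} S. Bochner, Curvature in Hermitian metric, Bull. Amer. Math. Soc. 53 (1947), 179--195.

\bibitem[Ca]{Ca} E. Calabi, Isometric imbedding of complex manifolds, Ann. of Math. 58 (1953), 1--23.

\bibitem[Car]{Car} L. Carleson, {\it Selected Problems on Exceptional Sets}, Van Nostrand, 1967.

\bibitem[CLP]{CLP} D. Coman, N. Levenberg and E. A. Poletsky, Quasianalyticity and pluripolarity, J. Amer. Math. Soc. 18 (2005), 239--252.

\bibitem[DW]{DW} R. X. Dong and B. Wong, Bergman--Calabi diastasis and K\"ahler metric of constant holomorphic sectional curvature, arXiv:2109.01282.

\bibitem[ETX1]{ETX1} P. Ebenfelt, J. N. Treuer and M. Xiao, Domains with Bergman metrics of constant curvature and Bergman-negligible subsets, arXiv:2502.15089.

\bibitem[ETX2]{ETX2} P. Ebenfelt, J. N. Treuer and M. Xiao, A new strong rigidity phenomenon for the Bergman metric, arXiv:2608.15998.

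\bibitem[HL1]{HL1} X. Huang and S.-Y. Li, Bergman metrics with constant holomorphic sectional curvatures, with an appendix by J. N. Treuer, arXiv:2302.13456.

\bibitem[HL2]{HL2} X. Huang and S.-Y. Li, On point separation of Bergman space on Stein manifolds with constant holomorphic sectional curvature, arXiv:2602.06813.

\bibitem[Ir]{Ir} M. A. S. Irgens, Continuation of $L^2$-holomorphic functions, Math. Z. 247 (2004), 611--617.

\bibitem[Jo]{Jo} B. Josefson, On the equivalence between locally polar and globally polar sets for plurisubharmonic functions on $\CC^n$, Ark. Mat. 16 (1978), 109--115.

\bibitem[Ko]{Ko} S. Kobayashi, Geometry of bounded domains, Trans. Amer. Math. Soc. 92 (1959), 267--290.

\bibitem[Le]{Le} N. Levenberg, Approximation in $\CC^N$, arXiv:math/0611249.

\bibitem[Lu]{Lu} Q.-K. Lu, On K\"ahler manifolds with constant curvature, Acta Math. Sinica 16 (1966), 269--281.

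\bibitem[OT]{OT} T. Ohsawa and K. Takegoshi, On the extension of $L^2$ holomorphic functions, Math. Z. 195 (1987), 197--204.

\bibitem[PZ]{PZ} P. Pflug and W. Zwonek, $L^2_h$-domains of holomorphy and the Bergman kernel, Studia Math. 151 (2002), 99--108.

\bibitem[Ra]{Ra} T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem[Sa]{Sa} A. Sadullaev, Rational approximation and pluripolar sets, Math. USSR-Sb. 47 (1984), 91--113.

\bibitem[Sl]{Sl} Z. S\l odkowski, Analytic set-valued functions and spectra, Math. Ann. 256 (1981), 363--386.

\bibitem[Yu]{Yu} Y. Yuan, Holomorphic Bergman isometries between bounded domains and the extension of Lu's theorem, arXiv:2608.15991.

\end{thebibliography}

\end{document}
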